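\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Stable}{\textsc{Stable-Base}}
\newcommand{\bl}{\bar\ell}

\title{Nearly Optimal Deletion Robust\\ Submodular Maximization over Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deletion robust summary is a small part of a dataset from which a good solution can be recovered after an oblivious adversary removes up to $d$ elements. For a monotone submodular objective and a matroid of rank $k$, the best polynomial-time approximation factor known with a summary of near-linear size is $3.582+O(\eps)$. We obtain the factor $2+O(\eps)$ with a summary of at most $k+d/\eps$ elements. This is close to optimal: we prove that polynomially many value queries cannot give a $1.94$-approximation, even with a summary of size $(k+d)^{2-\nu}$ for a constant $\nu>0$. In the streaming setting we obtain the factor $3.147+O(\eps)$ with memory $O((k+d)/\eps)$. Earlier streaming algorithms either lose a factor $4$ or store $\Omega(kd)$ elements, and factors below $3.139$ are known to be impossible even without deletions.
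\end{abstract}

\section{Introduction}

Many selection tasks in machine learning, such as summarizing a corpus or recommending a list of items, have an objective with diminishing returns and a quota on each kind of item. They are naturally written as the maximization of a monotone submodular function $f$ over the independent sets of a matroid $\cM$. When the whole ground set $V$ is available, the problem is well understood. A factor $e/(e-1)\approx1.582$ is achievable \cite{CCPV11}, and it is optimal with polynomially many value queries \cite{NW78}.

In practice one often keeps only a summary of the data, and some of the data is later withdrawn, for instance because its owner asks for it to be erased. This paper asks how much of the offline guarantee a small summary can preserve in that situation.

\subsection{The Deletion Robust Approach}

We work in the two-phase model studied by D\"utting, Fusco, Lattanzi, Norouzi-Fard and Zadimoghaddam \cite{DFLNZ22}. In Phase I the algorithm knows a bound $d$ and selects a summary $W\subseteq V$. An adversary, who knows the algorithm but not its random choices, selects a set $D$ of at most $d$ elements. In Phase II the algorithm learns $D$ and must return an independent subset of $W\setminus D$. It is compared with the best independent subset of $V\setminus D$. Any constant factor requires a summary of size $\Omega(k+d)$, where $k$ is the rank.

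D\"utting et al.\ gave the first algorithms for general matroids with summaries of size $\tilde O(k+d)$. Their factors are $3.582+O(\eps)$ in the centralized setting and $5.582+O(\eps)$ in the streaming setting. Zhang, Tatti and Gionis \cite{ZTG22} reduced the summary size in both settings and improved the streaming factor to $4+O(\eps)$. To our knowledge, the centralized factor has not been improved for summaries of near-linear size.

\subsection{Our Results}

We improve the approximation factor in both settings and show that little room remains in either (Table~\ref{tab}).
\begin{itemize}
\item In the centralized setting we give a $(2+O(\eps))$-approximation with summary size at most $k+d/\eps$ (Theorem~\ref{thm:central}).
\item In the streaming setting we give a $(3.147+O(\eps))$-approximation with memory and summary size $O((k+d)/\eps)$ (Theorem~\ref{thm:stream}). This matches the best factor known without deletions \cite{FLNSZ22}.
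\item No centralized algorithm with polynomially many value queries and summary size $(k+d)^{2-\nu}$ is a $1.94$-approximation (Theorem~\ref{thm:lower}). In particular, the offline factor $e/(e-1)$ is out of reach.
\end{itemize}
Both algorithms run in polynomial time, and neither queries a deleted element in Phase II.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Setting & Reference & Factor & Summary size or memory\\
\midrule
Centralized & \cite{DFLNZ22,DFLNZ25} & $3.582$ & $O(k+d\eps^{-2}\log(k/\eps))$\\
 & \cite{ZTG22} & $3.582$ & $O(k+d\eps^{-1}\log k)$\\
 & Theorem~\ref{thm:central} & $\mathbf{2}$ & $k+d/\eps$\\
 & Theorem~\ref{thm:lower} (hardness) & $\mathbf{1.94}$ & $(k+d)^{2-\nu}$\\
\midrule
Streaming & \cite{DFLNZ22,DFLNZ25} & $5.582$ & $O(k+d\eps^{-2}\log(k/\eps))$\\
 & \cite{ZTG22} & $4$ & $k+d/\eps$\\
 & \cite{MKK17} with \cite{FLNSZ22} & $3.147$ & $\tilde O(kd)$\\
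 & Theorem~\ref{thm:stream} & $\mathbf{3.147}$ & $O((k+d)/\eps)$\\
 & \cite{HMM26} (hardness, $d=0$) & $3.139$ & $k\,\mathrm{polylog}\,|V|$ bits\\
\bottomrule
\end{tabular}
\caption{Monotone objectives over a general matroid. Additive $O(\eps)$ terms are omitted.}
\label{tab}
\end{table}

The centralized summary consists of an independent set $A$ and a reserve $B$, as in \cite{DFLNZ22}. Their analysis bounds separately the optimal elements that were kept and those that were discarded, and adds up the losses. We bound both within one process. Phase II fades $A$ out at a constant rate and replaces it by the currently best independent set in the summary. While a fraction $t$ of $A$ remains, a discarded element is worth at most its marginal value with respect to a random $t$-fraction of $A$. Averaged over $t$, this is a Shapley value. Phase I therefore chooses $A$ to be locally optimal with respect to Shapley values. The same values bound the damage done by deletions, and they tell us which elements to put in the reserve.

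\subsection{Related Work}

Robust submodular maximization was first studied with max-min objectives \cite{KMGG08}, and with solutions that cannot be repaired after the deletions \cite{OSU18}. Mirzasoleiman, Karbasi and Krause \cite{MKK17} allow repairs and make a streaming algorithm robust by running $d+1$ copies of it. Summaries of size $\tilde O(k+d)$ for a cardinality constraint are due to Mitrovi\'c et al.\ \cite{MBNTC17} and Kazemi et al.\ \cite{KZK18}. The latter reach the factor $2+O(\eps)$. Even for this constraint, Theorem~\ref{thm:central} removes a $\log k$ factor from the summary sizes of \cite{KZK18,ZTG22}. Feldman et al.\ \cite{FNSZ23} connect robust summaries to two-player communication, and for a cardinality constraint they recover a $0.514$ fraction of the optimum from $O(kd)$ elements. We also think of the reserve as the input of a second player.

Our centralized algorithm draws on non-oblivious local search \cite{FW14} and on continuous greedy \cite{CCPV11}. The potential we use is that of Hart and Mas-Colell \cite{HM89}. What is new is the Phase II process, its analysis against a Shapley-optimal base, and the rule that fills the reserve.

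For streams without deletions, the swapping algorithm of Chakrabarti and Kale \cite{CK15} has factor $4$. Chan et al.\ \cite{CHJKT18} obtained $3.147$ for partition matroids, and Feldman et al.\ \cite{FLNSZ22} for all matroids. Hajiaghayi, Mittal and Monemizadeh \cite{HMM26} recently proved that no single-pass algorithm with $k\,\mathrm{polylog}\,|V|$ bits obtains a $0.31857$ fraction of the optimum. Our streaming algorithm combines two known ideas: the geometric levels of \cite{FLNSZ22}, which we recast as parallel swapping algorithms, and the inverse-weight sampling buffer of \cite{ZTG22}.

Robust summaries are also used to maintain solutions with few changes \cite{DFLNSZ26}. In that line of work, Fu, Zhang and Tao \cite{FZT26} separate consistent from offline maximization for a cardinality constraint. Our lower bound is for a different model and uses a different instance. It smooths the objective in the manner of Vondr\'ak's symmetry gap technique \cite{Von13}, and its crossed pattern is inspired by the two-party matching instances of Goel, Kapralov and Khanna \cite{GKK12}.

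\section{Preliminaries}

Throughout, $f:2^V\to\mathbb{R}_{\ge0}$ is monotone and submodular with $f(\emptyset)=0$, and $\cM$ is a matroid of rank $k\ge1$ on $V$. Both are given by oracles, and $n=|V|$. Loops are discarded, so every singleton is independent. We write $f(e\mid S)=f(S+e)-f(S)$, and $w(S)=\sum_{e\in S}w(e)$ for a weight function $w$. A \emph{base of} $U\subseteq V$ is a maximal independent subset of $U$.

For a fixed $D$ with $|D|\le d$, let $\OPT$ be an independent subset of $V\setminus D$ of maximum value. An algorithm is a $\beta$-approximation if its output $S$ satisfies $f(\OPT)\le\beta\,\E{f(S)}$ for every such $D$. In the streaming setting, Phase I sees $V$ once, in an order fixed in advance, and its memory is the number of elements and numbers it stores.

For $x\in[0,1]^V$, let $R(x)$ contain each $e$ independently with probability $x_e$. The multilinear extension of $f$ is $F(x)=\E{f(R(x))}$. We use three standard facts.
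\begin{itemize}
\item[(F1)] The derivative $\partial_eF(x)=\E{f(R(x)+e)-f(R(x)-e)}$ lies in $[0,f(e)]$, does not depend on $x_e$, and is non-increasing in $x$. It can be estimated by averaging samples that lie in $[0,f(e)]$. Also, $|\partial_{e'}\partial_eF|\le f(e)$.
\item[(F2)] For all $O\subseteq V$ and all $x$, we have $f(O)\le F(x)+\ip{\one_O}{\nabla F(x)}$.
\item[(F3)] If $x$ is given as a convex combination of independent sets, swap rounding returns in polynomial time an independent set $S$ in the support of $x$ with $\E{f(S)}\ge F(x)$ \cite{CVZ10}.
\end{itemize}
We also use two exchange properties of bases $I$ and $J$ of a matroid.
\begin{itemize}
\item[(E1)] There is a bijection $\pi:J\setminus I\to I\setminus J$ such that $I-\pi(b)+b$ is a base for all $b\in J\setminus I$ \cite{Bru69}.
\item[(E2)] For every partition $J=J_1\sqcup J_2$ there is a partition $I=I_1\sqcup I_2$ such that $I_1\cup J_2$ and $I_2\cup J_1$ are bases \cite{Gre73}.
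\end{itemize}
By counting, both unions in (E2) are disjoint. If $I$ and $J$ are only independent, extending them to bases shows that (E2) still gives two disjoint unions that are independent.

\section{Centralized Algorithm}\label{sec:central}

For $S\subseteq V$ and any $e\in V$, define the \emph{Shapley weight}
\[
w_S(e)=\int_0^1\partial_eF(t\one_S)\,dt .
\]
The chain rule and (F1) give
\begin{equation}\label{eq:shapley}
w_S(S)=f(S),\qquad\qquad w_S(e)\ge w_{S'}(e)\ge0\quad\text{whenever }S\subseteq S'.
\end{equation}
For $e\in S$, the weight $w_S(e)$ is the expected marginal value of $e$ with respect to its predecessors in a uniformly random order of $S$. To see this, give the elements independent uniform arrival times in $[0,1]$.

\begin{definition}
A base $A$ of $U\subseteq V$ is \emph{$\eta$-stable} if $w_A(J)\le(1+\eta)f(A)$ for every independent $J\subseteq U$.
\end{definition}

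Lemma~\ref{lem:stable} gives a polynomial-time local search, $\Stable(U)$, that always returns a base of $U$. This base is $\eta$-stable with probability at least $1-\eta$.

Phase I (Algorithm~\ref{alg:one}) repeatedly computes a stable base and moves one of its elements, drawn in proportion to its Shapley weight, to the reserve. It stops after a random number of rounds. If much of the weight of the current base lies in $D$, then the drawn element is likely to lie in $D$. At most $d$ draws can do so, hence most rounds are safe.

Phase II (Algorithm~\ref{alg:two}) starts from the surviving part $A'$ of the base. In each of $T$ steps it replaces a $1/T$ share of $A'$ by the independent set that is best for the current gradient. Three auxiliary lemmas are proved in Appendix~\ref{app:central}.

\begin{algorithm}[t]
\caption{Centralized Algorithm, Phase I}\label{alg:one}
\begin{algorithmic}[1]
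\STATE \textbf{Input:} precision $\eps$ and deletion bound $d$; set $\eta=\eps/10$
\STATE Draw $r$ uniformly from $\{0,1,\dots,\lfloor d/\eps\rfloor\}$
\STATE $B\gets\emptyset$, \ $A\gets\Stable(V)$
\FOR{$r$ rounds}
\IF{$f(A)>0$}
\STATE Order $A$ uniformly at random
\STATE Draw $e\in A$ with probability $f(e\mid\text{predecessors of }e)/f(A)$ and add it to $B$
\ENDIF
\STATE $A\gets\Stable(V\setminus B)$
\ENDFOR
\RETURN $A,B$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Centralized Algorithm, Phase II}\label{alg:two}
\begin{algorithmic}[1]
\STATE \textbf{Input:} the sets $A,B$ and the deleted set $D$
\STATE $A'\gets A\setminus D$, \ $W'\gets(A\cup B)\setminus D$, \ $T\gets\lceil2k^2/\eta\rceil$, \ $y_0\gets\one_{A'}$
\FOR{$i=0,\dots,T-1$}
\STATE Estimate $\partial_eF(y_i)$ for every $e\in W'$, as in Lemma~\ref{lem:step}
\STATE $J_i\gets$ an independent subset of $W'$ of maximum estimated weight
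\STATE $y_{i+1}\gets y_i+(\one_{J_i}-\one_{A'})/T$
\ENDFOR
\RETURN the set $S$ obtained by rounding $y_T=\frac1T\sum_i\one_{J_i}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:central}
For $\eps\in(0,1/4)$, Algorithms~\ref{alg:one} and~\ref{alg:two} run in time polynomial in $n$ and $1/\eps$, use a summary of size at most $k+d/\eps$, and satisfy $\E{f(S)}\ge(\frac12-\eps)f(\OPT)$. In particular, they form a $(2+8\eps)$-approximation.
\end{theorem}

\begin{proof}
The summary $W=A\cup B$ has the claimed size because $A$ is independent and $|B|\le r$. We may assume $d\le n$, so the running time follows from Lemmas~\ref{lem:stable} and~\ref{lem:step}.

Fix $D$. Let $K=A\cap D$ and $\lambda=w_A(K)/f(A)\in[0,1]$, with $\lambda=0$ if $f(A)=0$. Lemma~\ref{lem:robust} shows that
\begin{equation}\label{eq:lambda}
\E{\lambda}\le\eps .
\end{equation}
Let $\xi=3\eta f(\OPT)$. By Lemma~\ref{lem:step}, with probability at least $1-\eta$ we have, for all $i<T$ and all independent $J\subseteq W'$,
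\begin{equation}\label{eq:step}
T\big(F(y_{i+1})-F(y_i)\big)\ge\ip{\one_J-\one_{A'}}{\nabla F(y_i)}-\xi .
\end{equation}
Assume that \eqref{eq:step} holds and that $A$ is an $\eta$-stable base of $V\setminus B$. Put $Y=F(y_T)+\xi$. We will show that
\begin{equation}\label{eq:key}
(2+\eta)\,Y\ge(1-\lambda)f(\OPT).
\end{equation}

Taking $J=A'$ in \eqref{eq:step} shows that $F(y_i)\le Y$ for all $i$. For $i=0$, together with \eqref{eq:shapley}, this gives
\begin{equation}\label{eq:start}
Y\ge f(A')=w_{A'}(A')\ge w_A(A')=(1-\lambda)f(A).
\end{equation}

Next, split the optimum into $O_1=\OPT\setminus B$ and $O_2=\OPT\cap B$. By (E2), there is a partition $A=A_1\sqcup A_2$ such that $A_1\sqcup O_2$ and $A_2\sqcup O_1$ are independent. The second set lies in $V\setminus B$, so stability gives $w_A(A_2)+w_A(O_1)\le w_A(A)+\eta f(A)$. That is,
\begin{equation}\label{eq:discarded}
w_A(O_1)\le w_A(A_1)+\eta f(A).
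\end{equation}

Let $t_i=1-i/T$, so that $y_i\ge t_i\one_{A'}$. For the analysis only, we put the deleted elements back and define $\tilde y_i=y_i+t_i\one_K$. For $s\le t_i$ we have $y_i+s\one_K\ge s\one_A$. Hence (F1) gives
\[
F(\tilde y_i)-F(y_i)=\int_0^{t_i}\ip{\one_K}{\nabla F(y_i+s\one_K)}\,ds\le\int_0^{t_i}\ip{\one_K}{\nabla F(s\one_A)}\,ds\le w_A(K).
\]
Now apply (F2) at $\tilde y_i$. Since $\tilde y_i\ge t_i\one_A$ and $\tilde y_i\ge y_i$, we obtain
\begin{equation}\label{eq:opt}
f(\OPT)\le Y+w_A(K)+\ip{\one_{O_1}}{\nabla F(t_i\one_A)}+\ip{\one_{O_2}}{\nabla F(y_i)} .
\end{equation}

The set $J=(A_1\setminus D)\sqcup O_2$ is independent and lies in $W'$. It satisfies $\one_J-\one_{A'}=\one_{O_2}-\one_{A_2\setminus D}$. Using this set in \eqref{eq:step}, and then \eqref{eq:opt} and $y_i\ge t_i\one_{A'}$, we get
\[
T\big(F(y_{i+1})-F(y_i)\big)\ge f(\OPT)-Y-w_A(K)-\xi-\ip{\one_{O_1}}{\nabla F(t_i\one_A)}-\ip{\one_{A_2\setminus D}}{\nabla F(t_i\one_{A'})} .
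\]
We average this over $i=0,\dots,T-1$. For every $e$ and every set $Z$, the map $t\mapsto\partial_eF(t\one_Z)$ is non-increasing, so its average over $t\in\{1/T,\dots,1\}$ is at most $w_Z(e)$. Therefore
\[
F(y_T)-f(A')\ge f(\OPT)-Y-w_A(K)-\xi-w_A(O_1)-w_{A'}(A_2\setminus D).
\]
By \eqref{eq:shapley},
\[
f(A')-w_{A'}(A_2\setminus D)=w_{A'}(A_1\setminus D)\ge w_A(A_1\setminus D)\ge w_A(A_1)-w_A(K).
\]
Combining the last two displays with \eqref{eq:discarded} yields
\[
2Y\ge f(\OPT)-2w_A(K)-\eta f(A)=f(\OPT)-(2\lambda+\eta)f(A).
\]
Multiply by $1-\lambda$ and apply \eqref{eq:start}. This gives $2(1-\lambda)Y\ge(1-\lambda)f(\OPT)-(2\lambda+\eta)Y$, which is \eqref{eq:key}.

Our two assumptions hold together with probability at least $1-2\eta$, and $F(y_T)\ge0$ in any case. By (F3), \eqref{eq:lambda} and \eqref{eq:key},
\[
\E{f(S)}\ge\Big(\frac{1-\eps-2\eta}{2+\eta}-3\eta\Big)f(\OPT)\ge\Big(\frac12-\frac\eps2-5\eta\Big)f(\OPT)=\Big(\frac12-\eps\Big)f(\OPT).\qedhere
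\]
\end{proof}

Inequality \eqref{eq:key} does not depend on how $B$ was chosen. Combining it with the $d+1$ disjoint solutions of \cite{MKK17,FNSZ23} handles a stronger adversary, at the cost of a larger summary.

\begin{corollary}
There is a polynomial-time $(2+O(\eps))$-approximation with summary size at most $(d+1)k$ against an adversary who chooses $D$ after seeing the summary.
\end{corollary}

\begin{proof}
For $j=1,\dots,d+1$, compute a base $I_j$ of $V\setminus(I_1\cup\dots\cup I_{j-1})$ that is $\eta$-stable except with probability $\eta/(d+1)$. Keep all these bases. Some $I_j$ avoids $D$. Run Algorithm~\ref{alg:two} with $A=I_j$ and $B=I_1\cup\dots\cup I_{j-1}$. If all the bases are stable, then \eqref{eq:key} applies with $\lambda=0$ for every $D$.
\end{proof}

\section{Streaming Setting}\label{sec:stream}

Let $\alpha\approx1.1462$ be the positive root of $e^\alpha=\alpha+2$. Set $m=\lceil1/\eps\rceil$, $c=1+\alpha/m$ and $b=\lfloor d/\eps\rfloor+1$. The algorithm keeps $m$ independent sets $A_0,\dots,A_{m-1}$, and each element is \emph{offered} to them at most once.

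An offered element $e$ carries a weight $w(e)\ge0$, which is fixed from then on. If $w(e)=0$, all the sets reject $e$, and we put $\tau_j(e)=0$. Otherwise, let $\tau_j(e)$ be the largest power $c^i\le w(e)$ with $i\in\mathbb Z$ and $i\equiv j\pmod m$. The set $A_j$ accepts $e$ if $A_j+e$ is independent. If it is not, let $a\ne e$ minimize $\tau_j$ over the other elements of the circuit in $A_j+e$. Then $A_j$ accepts $e$ and evicts $a$ if $\tau_j(a)<\tau_j(e)$, and rejects $e$ otherwise. The \emph{gain} of the offer and the current fractional solution $x$ are
\[
g(e)=\frac1m\sum_{j:\,A_j\text{ accepts }e}\tau_j(e),\qquad\qquad x_e=\frac1m\sum_{j:\,e\in A_j}\frac{\tau_j(e)}{w(e)} .
\]
The weight $w(e)$ is an estimate of $\partial_eF(x)$ just before the offer. The $t$-th estimate that the algorithm computes is the average of $\lceil t^4/\eps^2\rceil$ fresh samples of $f(e\mid R(x))$. At most $n^2$ estimates are computed.

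Elements wait in a buffer $B$ and leave it with probability inversely proportional to their gain, following \cite{ZTG22}. As in \cite{DFLNZ22}, the $d$ most valuable singletons are held in a separate set $V_d$. We need this set only to control sampling errors. Phase I is Algorithm~\ref{alg:three}.

Phase II removes $D$ from all stored sets. It then offers the remaining elements of $B\cup V_d$ one at a time, each with a fresh estimate. Finally, it rounds $\frac1m\sum_j\one_{A_j}$ to obtain $S$.

\begin{algorithm}[t]
\caption{Streaming Algorithm, Phase I}\label{alg:three}
\begin{algorithmic}[1]
\STATE $A_0,\dots,A_{m-1},B,V_d\gets\emptyset$
\FOR{every arriving element}
\STATE Add it to $V_d$; if now $|V_d|>d$, move an element of least value from $V_d$ to $B$
\IF{$|B|=b$}
\STATE For each $e\in B$, compute an estimate $w(e)$ and the gain $g(e)$ that offering $e$ would have
\STATE Choose $e\in B$ with $g(e)=0$ if possible; otherwise draw $e$ with probability $\propto1/g(e)$
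\STATE Remove $e$ from $B$ and offer it with weight $w(e)$
\ENDIF
\ENDFOR
\RETURN $A_0,\dots,A_{m-1}$ with their weights, $B$ and $V_d$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:stream}
For $\eps\in(0,1/10)$, the streaming algorithm runs in time polynomial in $n$ and $1/\eps$, has memory and summary size $O((k+d)/\eps)$, and satisfies $\E{f(S)}\ge(\frac1{\alpha+2}-3\eps)f(\OPT)$. In particular, it is a $(3.147+O(\eps))$-approximation as $\eps\to0$.
\end{theorem}

\begin{proof}
Apart from the arriving element, the algorithm stores at most $mk+b+d$ elements, with $O(1)$ numbers for each.

Fix $D$. Every element of $V\setminus D$ is offered in one of the two phases. Let $Z_j$ be the set removed from $A_j$ at the start of Phase II. From now on, $A_j$ and $x$ denote the final values. Define
\[
X=\frac1m\sum_j\tau_j(A_j),\qquad L=\frac1m\sum_j\tau_j(Z_j),\qquad G=\sum_{e\text{ offered}}g(e),\qquad\kappa=\frac1{1-c^{-m}} .
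\]
Since $c^m\ge1+\alpha>2$, we have $\kappa\le2$. Let $\Err$ be the sum of the absolute errors of all the estimates. Appendix~\ref{app:stream} proves the following:
\begin{align}
&G\le\kappa(X+L),&&w(\OPT)\le\kappa\alpha(X+L)&&\text{(Lemma~\ref{lem:swap})},\label{eq:s1}\\
&F(x)\ge X-\Err,&&f(\OPT)\le G+w(\OPT)+2\Err&&\text{(Lemma~\ref{lem:value})},\label{eq:s2}\\
&\E{L}\le\eps\,\E{G},&&\E{\Err}\le\eps f(\OPT)&&\text{(Lemma~\ref{lem:buffer})}.\label{eq:s3}
\end{align}
The three inequalities on the right, together with the bound on $G$, give
\[
(1-2\eps)f(\OPT)\le\kappa(1+\alpha)\,\E{X+L}.
\]
Also $\E{L}\le\eps\kappa\,\E{X+L}$, so $\E{X}\ge(1-2\eps)\E{X+L}$. Since $x\le\frac1m\sum_j\one_{A_j}$, monotonicity and (F3) yield
\[
\E{f(S)}\ge\E{X}-\E{\Err}\ge\Big((1-2\eps)^2\,\frac{1-c^{-m}}{1+\alpha}-\eps\Big)f(\OPT).
\]
Finally, $c^{-m}\le e^{-\alpha+\alpha^2/(2m)}\le e^{-\alpha}+1/m$ and $(1-e^{-\alpha})/(1+\alpha)=1/(\alpha+2)$. The coefficient above is thus at least $(1-4\eps)(\frac1{\alpha+2}-\frac\eps2)-\eps\ge\frac1{\alpha+2}-3\eps$.
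\end{proof}

\section{Lower Bound}\label{sec:lower}

We now show that the factor in Theorem~\ref{thm:central} is within about three percent of optimal. The bound holds even if Phase I may pass arbitrary information to Phase II and Phase II may query all of $V$. Only the output has to come from $W\setminus D$.

The objective behaves like the coverage of two regions. The deletions force the solution to use light elements in some of the parts. Almost all light elements in those parts cover the second region, which the other parts can cover anyway. The few that cover the first region cannot be recognized in Phase I.

\paragraph{The matroid and the deletions.}
Fix $\nu\in(0,1)$, and let
\[
p=\tfrac{16}{25},\qquad q=\tfrac9{25},\qquad\rho=\tfrac qp=\tfrac9{16},\qquad\delta=10^{-5}.
\]
Let $k$ be a large multiple of $25$. The matroid has $k$ parts of capacity one. Each part contains $N=\lceil k^{1-\nu/2}\rceil$ \emph{light} elements and $M=2/\delta$ \emph{heavy} elements. All this is known to the algorithm, and $d=Mk$.

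The hidden data are as follows. A uniformly random set of $pk$ parts is \emph{blocked}, and the other parts are \emph{open}. Independently, one light and one heavy element of each part are \emph{marked} uniformly at random. The set $D$ consists of the heavy elements of the blocked parts.

\paragraph{The objective.}
A set $S$ has a load vector $(r_1,z_1,r_2,z_2)$, equal to $1/k$ times the sum of the following rows over its elements.
\begin{center}
\begin{tabular}{llcccc}
\toprule
Part & Element & $r_1$ & $z_1$ & $r_2$ & $z_2$\\
\midrule
blocked & light, marked & $1/p$ & $0$ & $0$ & $0$\\
blocked & light, unmarked & $0$ & $0$ & $0$ & $\rho/p$\\
blocked & heavy & $0$ & $1/q$ & $0$ & $(p-q)/(pq)$\\
open & light & $0$ & $1/p$ & $0$ & $0$\\
open & heavy, marked & $0$ & $0$ & $1/q$ & $0$\\
open & heavy, unmarked & $0$ & $0$ & $0$ & $1/q$\\
\bottomrule
\end{tabular}
\end{center}
We always have $r_1,r_2\in[0,1]$. Write
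\[
\ell_i=r_i+z_i,\qquad\bl=q\ell_1+p\ell_2,\qquad t=\ell_1-\ell_2,\qquad y_i=\delta(2+z_i).
\]
Each light element adds $\rho/k$ to $\bl$, and each heavy element adds $1/(\rho k)$. Hence $\bl$ does not depend on the hidden data. For $r\in[0,1]$, $z\ge0$ and $y=\delta(2+z)$, define
\[
\varphi(r,z)=\begin{cases}e^{-r-z}&\text{if }r\le y,\\ e^{-y-z}(1+y-r)&\text{if }r>y,\end{cases}
\qquad\qquad Q=q\,\varphi(r_1,z_1)+p\,\varphi(r_2,z_2).
\]
One can think of $Q$ as the uncovered weight. Lemma~\ref{lem:smooth} constructs a constant $t_0>0$ and a continuously differentiable function $h$ of the load vector with four properties.
\begin{itemize}
\item[(H1)] $h(0)=0$, and $\nabla h$ is non-negative and coordinatewise non-increasing.
\item[(H2)] $1-Q\le h\le1-Q+2\delta$.
\item[(H3)] If $r_2\le y_2/2$, then $h(r_1,z_1,r_2,z_2)=h(r_1,z_1,0,\ell_2)$.
\item[(H4)] If $r_1\le y_1/2$, $r_2\le y_2/2$ and $|t|\le t_0$, then $h=(1+\delta)(1-e^{-\bl})$.
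\end{itemize}
We set $f(S)=\min\{h(r_1,z_1,r_2,z_2),\,1-\delta\}$. Loads are additive and non-negative, so by (H1) this is a truncation of a normalized monotone submodular function. Hence $f$ is normalized, monotone and submodular.

\begin{theorem}\label{thm:lower}
Fix $\nu\in(0,1)$. No randomized algorithm that makes polynomially many value queries and has summary size $O((k+d)^{2-\nu})$ is a $1.94$-approximation. This holds for partition matroids with $d=\Theta(k)$.
\end{theorem}

\begin{proof}
Take the marked light elements of the blocked parts and the marked heavy elements of the open parts. This set is independent, avoids $D$, and has load $(1,0,1,0)$. As $\varphi(1,0)\le2\delta$, property (H2) gives $f(\OPT)\ge1-2\delta$.

By averaging over its random bits, it suffices to bound the expected value of a deterministic algorithm on the random instance. Consider an idealized run in which Phase I and Phase II receive, respectively, the answers
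\[
f_0(S)=\min\{(1+\delta)(1-e^{-\bl}),\,1-\delta\},\qquad f_1(S)=\min\{h(r_1,z_1,0,\ell_2),\,1-\delta\}.
\]
The function $f_0$ is independent of the hidden data, so in this run the Phase I queries and $W$ are fixed. The function $f_1$ and the set $D$ are independent of the heavy marks, and therefore so are the Phase II queries and the output $S$.

Lemma~\ref{lem:hide} shows that each Phase I answer agrees with $f$ except with probability $e^{-\Omega(k/N)}$. It also shows that each Phase II query, and the output, satisfy $r_2\le y_2/2$ except with probability $e^{-\Omega(k)}$. In that case $f_1$ agrees with $f$ by (H3). There are only polynomially many queries in $k$. So with probability $1-o(1)$ the real and idealized runs coincide, and the output has $r_2\le y_2/2$.

The fixed set $W$ contains in expectation at most $|W|/N=o(k)$ marked light elements. By Markov's inequality, the output also has $r_1\le\delta$ with probability $1-o(1)$. On these events $Q=qe^{-\ell_1}+pe^{-\ell_2}$.

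Suppose that $S$ uses a light element in a fraction $s$ of the open parts. Since $S$ is independent and avoids $D$, we have $\ell_1\le\delta+\rho s$ and $\ell_2\le\rho+1-s$. The weighted AM--GM inequality, with $p\rho=q$ and $q(1+\rho)=\rho$, gives
\[
e^{\delta}Q\ge p\cdot\rho e^{-\rho s}+q\cdot\rho^{-1}e^{s-1-\rho}\ge\rho^{\,p-q}e^{-\rho}=\Big(\frac9{16}\Big)^{7/25}e^{-9/16}>0.4849 .
\]
By (H2), $f(S)\le0.5151+3\delta$ on these events, and $f\le1$ always. For large $k$,
\[
\E{f(S)}\le0.5151+3\delta+o(1)<\frac{1-2\delta}{1.94}\le\frac{f(\OPT)}{1.94}.\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}

With a summary of near-linear size and polynomially many queries, the best centralized factor lies between $1.94$ and $2$, up to the $O(\eps)$ term. We do not determine its exact value. Our lower bound does not apply to a cardinality constraint, and it does not apply when Phase II may make exponentially many queries. In the streaming setting the remaining gap, from $3.139$ to $3.147$, is the same as without deletions. Our algorithms estimate the multilinear extension by sampling, and we have not evaluated them experimentally. Faster versions and extensions to non-monotone objectives are natural next steps.

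\appendix

\section{Proofs Omitted in Section~\ref{sec:central}}\label{app:central}

\begin{lemma}\label{lem:stable}
Given $U\subseteq V$ and $\eta,\beta\in(0,1)$, one can compute in time polynomial in $n$, $1/\eta$ and $\log(1/\beta)$ a base of $U$ that is $\eta$-stable with probability at least $1-\beta$.
\end{lemma}

\begin{proof}
Let $\Delta=\max_{e\in U}f(e)$. If $U$ is empty or $\Delta=0$, every base is stable. Otherwise put $\delta=\eta\Delta/(15k)$ and start from any base $A$ of $U$.

In each iteration, estimate $w_A(e)$ for all $e\in U$. One sample is obtained by drawing $t$ uniformly from $[0,1]$ and sampling $\partial_eF(t\one_A)$ as in (F1). It lies in $[0,\Delta]$. If $A-a+b$ is a base of $U$ for some $a\in A$ and $b\in U\setminus A$ whose estimates satisfy $\hat w(b)>\hat w(a)+3\delta$, make this swap. Stop when there is no such pair, or after $\lceil15k^2/\eta\rceil+1$ iterations. By Hoeffding's inequality, polynomially many samples make all estimates accurate to within $\delta$ with probability $1-\beta$. Assume that they are.

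Let $\Psi(S)=\int_0^1F(t\one_S)\,t^{-1}dt$. For $e\notin S$, multilinearity gives $\Psi(S+e)-\Psi(S)=w_S(e)$. In particular, $0\le\Psi\le k\Delta$ on independent subsets of $U$. A swap changes $\Psi$ by
\[
w_{A-a}(b)-w_{A-a}(a)\ge w_A(b)-w_A(a)>\delta .
\]
So there are at most $k\Delta/\delta=15k^2/\eta$ swaps, and the search stops because no pair qualifies.

At that point $w_A(b)\le w_A(a)+5\delta$ for every feasible swap. By (E1), every base $J$ of $U$ satisfies
\[
w_A(J)\le w_A(A)+5k\delta=f(A)+\eta\Delta/3 .
\]
Weights are non-negative, so the same holds for every independent $J\subseteq U$.

It remains to compare $\Delta$ with $f(A)$. Let $e^*\in U$ have $f(e^*)=\Delta$. Integrating (F2) with $O=\{e^*\}$ and $x=t\one_A$ gives $\Delta\le f(A)+w_A(e^*)\le2f(A)+\Delta/3$. Thus $\Delta\le3f(A)$, and $A$ is $\eta$-stable.
\end{proof}

\begin{lemma}\label{lem:robust}
For every fixed $D$ with $|D|\le d$, we have $\E{\lambda}\le\eps$.
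\end{lemma}

\begin{proof}
Let $r^*=\lfloor d/\eps\rfloor+1$. Imagine running $r^*$ rounds of Algorithm~\ref{alg:one}, independently of $r$. Let $A^{(0)},\dots,A^{(r^*-1)}$ be the bases from which these rounds draw, and let $\lambda_i$ be the value of $\lambda$ for $A^{(i)}$. The actual output is $A^{(r)}$.

Condition on everything up to the computation of $A^{(i)}$. If $f(A^{(i)})>0$, an element $e\in A^{(i)}$ is drawn with probability $w_{A^{(i)}}(e)/f(A^{(i)})$. So in all cases the round adds an element of $D$ to $B$ with probability exactly $\lambda_i$. No element is added twice, hence $\sum_i\E{\lambda_i}\le d$. Since $r$ is uniform and independent of the run, $\E{\lambda}\le d/r^*\le\eps$.
\end{proof}

\begin{lemma}\label{lem:step}
With a number of samples polynomial in $n$ and $1/\eta$, inequality \eqref{eq:step} holds for all $i$ and $J$ with probability at least $1-\eta$.
\end{lemma}

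\begin{proof}
If $W'$ is empty there is nothing to prove. Let $\Lambda=\max_{e\in W'}f(e)$. Since $W'$ avoids $D$, we have $\Lambda\le f(\OPT)$. By (F1) and Hoeffding's inequality, polynomially many samples make all estimates accurate to within $\eta\Lambda/k$ with probability $1-\eta$. Then $\ip{\one_{J_i}}{\nabla F(y_i)}\ge\ip{\one_J}{\nabla F(y_i)}-2\eta\Lambda$ for all independent $J\subseteq W'$.

Each $y_i$ is a convex combination of independent subsets of $W'$, so it lies in $[0,1]^V$. The step $v=y_{i+1}-y_i$ is supported on $W'$ and has $\|v\|_1\le2k/T$. Taylor's theorem and (F1) give
\[
F(y_{i+1})-F(y_i)\ge\ip{v}{\nabla F(y_i)}-\frac{2k^2\Lambda}{T^2}\ge\ip{v}{\nabla F(y_i)}-\frac{\eta\Lambda}{T}.
\]
Multiplying by $T$ and adding the two errors proves \eqref{eq:step}.
\end{proof}

\section{Proofs Omitted in Section~\ref{sec:stream}}\label{app:stream}

\begin{lemma}\label{lem:swap}
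We have $G\le\kappa(X+L)$ and $w(\OPT)\le\kappa\alpha(X+L)$.
\end{lemma}

\begin{proof}
Fix $j$ and follow the set $A_j\cup Z_j$ through the run, with $Z_j$ empty during Phase I. The deletions do not change this set. If $e$ evicts $a$, then $\tau_j(a)\le c^{-m}\tau_j(e)$, because both are powers of $c$ with exponents congruent modulo $m$. So each accepted $e$ raises $\tau_j(A_j\cup Z_j)$ by at least $\tau_j(e)/\kappa$. Summing over the offers and averaging over $j$ gives the first claim.

For $\theta>0$, let $C_\theta=\{a\in A_j\cup Z_j:\tau_j(a)\ge\theta\}$. An element that is rejected with positive weight, or evicted, has minimum $\tau_j$ in a circuit whose other elements are in $A_j$ after the offer. Hence the span of $C_\theta$ never shrinks, and it contains every offered $e$ with $\tau_j(e)\ge\theta$. As $\OPT$ is independent, at the end $|\{o\in\OPT:\tau_j(o)\ge\theta\}|\le|C_\theta|$. Integrating over $\theta$ gives $\tau_j(\OPT)\le\tau_j(A_j)+\tau_j(Z_j)$.

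If $c^i\le w(o)<c^{i+1}$, the numbers $\tau_j(o)$ are $c^i,c^{i-1},\dots,c^{i-m+1}$ in some order. Thus
\[
\frac1m\sum_j\tau_j(o)=\frac{c^{i+1}(1-c^{-m})}{m(c-1)}\ge\frac{w(o)}{\kappa\alpha}.
\]
The same bound is trivial when $w(o)=0$. Summing over $o\in\OPT$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem:value}
We have $F(x)\ge X-\Err$ and $f(\OPT)\le G+w(\OPT)+2\Err$.
\end{lemma}

\begin{proof}
Order the offered elements by the time of their offer. For a vector $v$, let $v_{<e}$ be its restriction to the elements before $e$. Let $x^e$ be the fractional solution just before $e$ is offered. Let $\mu_e\in[0,1]$ be the coordinate of $e$ just after its offer, with $\mu_e=0$ if $e$ is never offered. Then $g(e)=\mu_ew(e)$ and $X=\sum_ex_ew(e)$.

A coordinate can only decrease after its offer, so $x_{<e}\le x^e\le\mu_{<e}$. By multilinearity and (F1),
\begin{align*}
F(x)&=\sum_ex_e\,\partial_eF(x_{<e})\ge\sum_ex_e\,\partial_eF(x^e)\ge X-\Err,\\
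F(\mu)&=\sum_e\mu_e\,\partial_eF(\mu_{<e})\le\sum_e\mu_e\,\partial_eF(x^e)\le G+\Err .
\end{align*}
Also $\sum_{o\in\OPT}\partial_oF(\mu)\le\sum_{o\in\OPT}\partial_oF(x^o)\le w(\OPT)+\Err$. Applying (F2) at $\mu$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:buffer}
We have $\E{L}\le\eps\,\E{G}$ and $\E{\Err}\le\eps f(\OPT)$.
\end{lemma}

\begin{proof}
The first argument is that of \cite{ZTG22}. The quantity $L$ is at most the total gain of the elements of $D$ offered in Phase I. Consider one such step of Phase I, and condition on the past and on the current estimates. If an element of gain zero is chosen, the step contributes nothing. Otherwise let $\Sigma=\sum_{e\in B}1/g(e)$. The expected gain of the step is $b/\Sigma$. The part of it that comes from $D$ is $|B\cap D|/\Sigma\le\eps b/\Sigma$. Summing over the steps gives $\E{L}\le\eps\,\E{G}$.

For the second claim, note that every element $e$ for which an estimate is computed has $f(e)\le f(\OPT)$. In Phase II this holds because $e\notin D$. In Phase I, when $e$ enters $B$, there are $d+1$ elements of value at least $f(e)$, and one of them is not in $D$. So, given the past, the $t$-th estimate is unbiased and has standard deviation at most $\eps f(\OPT)/(2t^2)$. The claim follows from $\sum_t1/(2t^2)<1$.
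\end{proof}

\section{Proofs Omitted in Section~\ref{sec:lower}}

\begin{lemma}\label{lem:smooth}
There are $t_0>0$ and a continuously differentiable function $h$ on $([0,1]\times\mathbb R_{\ge0})^2$ that satisfy (H1)--(H4).
\end{lemma}

\begin{proof}
We first examine $\varphi$. Where $r<y$, its first partial derivatives are negative and its second partial derivatives are positive. Where $r>y$, put $a=1+y-r\ge2\delta$ and $u=e^{-y-z}$. Then
\begin{gather*}
\varphi_r=-u,\qquad\varphi_z=-u\big((1+\delta)a-\delta\big),\\
\varphi_{rr}=0,\qquad\varphi_{rz}=(1+\delta)u,\qquad\varphi_{zz}=(1+\delta)u\big((1+\delta)a-2\delta\big).
\end{gather*}
The values and gradients of the two pieces agree at $r=y$. Hence $Q$ is continuously differentiable, its first partials are non-positive, and its second partials are non-negative off the hyperplanes $r_i=y_i$.

Define
\[
\Gamma=qe^{-\ell_1}+pe^{-\ell_2}-e^{-\bl}=e^{-\bl}\big(qe^{-pt}+pe^{qt}-1\big)\ge0 .
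\]
The last bracket and its derivative vanish at $t=0$. So for $|t|\le1$ we have $\Gamma=O(t^2e^{-\bl})$ and $\|\nabla\Gamma\|=O(|t|e^{-\bl})$.

Fix a smooth function $\chi:\mathbb R_{\ge0}\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For a small $\zeta\in(0,1)$, let $\omega(t)=\chi((|t|/\zeta)^\zeta)$. This function is smooth, vanishes for $|t|\ge\zeta$, and equals $1$ for $|t|\le t_0:=\zeta2^{-1/\zeta}$. Differentiating shows that $|t\omega'(t)|$ and $|t^2\omega''(t)|$ are $O(\zeta)$. Set
\[
\theta=\chi(r_1/y_1)\,\chi(r_2/y_2)\,\omega(t),\qquad\qquad h=1-Q+\theta\,\Gamma+\delta(1-e^{-\bl}).
\]
Where $r_i\le y_i$ for both $i$, we have $Q=e^{-\bl}+\Gamma$. Elsewhere $\theta=0$. Properties (H3) and (H4) and the equality $h(0)=0$ now follow directly from the definitions. Property (H2) holds for small $\zeta$, since $0\le\theta\Gamma=O(\zeta^2)$.

For (H1), let $\partial$ be any partial derivative of order one or two. Off the hyperplanes $r_i=y_i$,
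\[
\partial h=-(1-\theta)\,\partial Q-(\theta+\delta)\,\partial e^{-\bl}+\mathcal R,
\]
where $\mathcal R$ collects the terms of $\partial(\theta\Gamma)$ in which $\theta$ is differentiated. These terms vanish unless $t_0\le|t|\le\zeta$ or the derivatives fall on the factors $\chi(r_i/y_i)$, and they always vanish for $|t|>\zeta$. The first two derivatives of $\chi(r_i/y_i)$ are bounded in terms of $\delta$ alone. Therefore
\[
\|\nabla\theta\|=O(1+\zeta/|t|),\qquad\|\nabla^2\theta\|=O(1+\zeta/t^2).
\]
With the bounds on $\Gamma$, this gives $|\mathcal R|=O(\zeta e^{-\bl})$, where the constant does not depend on $\zeta$ or on the point.

On the other hand, $|\partial e^{-\bl}|\ge q^2e^{-\bl}$. So for small enough $\zeta$ the term $\delta\,\partial e^{-\bl}$ dominates $\mathcal R$. The first partials of $h$ are then non-negative, and the second partials are non-positive, off the two hyperplanes. Since $\nabla h$ is continuous, (H1) follows.
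\end{proof}

\begin{lemma}\label{lem:hide}
Fix $S\subseteq V$.
\begin{itemize}
\item[(i)] Given any choice of the blocked parts and the light marks, $r_2\le y_2/2$ except with probability $e^{-\Omega(k)}$.
\item[(ii)] We have $f(S)=f_0(S)$ except with probability $e^{-\Omega(k/N)}$.
\end{itemize}
The constants do not depend on $S$.
\end{lemma}

\begin{proof}
(i) The conditioning fixes $\ell_2$. The load $r_2$ is an average of $qk$ independent indicators, one for each open part, and its mean is at most $\ell_2/M=\delta\ell_2/2$. By Hoeffding's inequality, $r_2\le\delta(1+\ell_2)/2$ except with probability $e^{-qk\delta^2/2}$. Since $\ell_2\le1+z_2$, this implies $r_2\le y_2/2$.

(ii) Let $S$ contain $a$ light and $b$ heavy elements. Let $a'$ and $b'$ count those in blocked parts, and let $a^*$ count the marked light elements of $S$ in blocked parts. For large $k$, each part contributes at most $N$ to each count. Chernoff bounds remain valid for sampling without replacement \cite{Hoe63}. So for any constant $\sigma>0$, except with probability $e^{-\Omega(k/N)}$,
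\[
|a'-pa|,\quad|b'-pb|,\quad a^*\quad\text{are all at most }\sigma(k+|S|).
\]
For $a^*$ we used that its mean is at most $|S|/N$. The table of loads gives
\[
k\ell_1=\frac{a^*+a-a'}{p}+\frac{b'}{q},\qquad\qquad k\ell_2=\frac{\rho(a'-a^*)}{p}+\frac{b-b'}{q}+\frac{(p-q)b'}{pq}.
\]
Both expressions equal $\rho a+b/\rho$ when $a'=pa$, $b'=pb$ and $a^*=0$. Also $|S|/k\le\bl/\rho$. Hence $|t|$ and $r_1$ are at most $C\sigma(1+\bl)$ for an absolute constant $C$.

Let $\ell^*=2\ln(1/\delta)$, and choose $\sigma$ so that $C\sigma\le\min\{\delta/4,\ t_0/(1+\ell^*)\}$. Then $\ell_i\ge\bl-|t|\ge\bl-(1+\bl)/4$ for both $i$. This gives $1+\bl\le2(1+\ell_1)\le2(2+z_1)$, and so $r_1\le y_1/2$. By (i), we may also assume $r_2\le y_2/2$.

If $\bl\le\ell^*$, then $|t|\le t_0$, and (H4) gives $f(S)=f_0(S)$. If $\bl>\ell^*$, then both $\ell_i$ are at least $\bl/2$, so $Q\le e^{-\bl/2}\le\delta$. By (H2), $f(S)=1-\delta$, and $f_0(S)=1-\delta$ as well.
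\end{proof}

\end{document}
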